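\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Fusion Theorem for Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\'opez's fusion theorem for complete orientable minimal surfaces of finite total curvature in $\R^3$. The only approximation result used is the Runge--Mergelyan theorem for functions. The period problem is put in diagonal form and solved by extracting square roots. The existence of universal and of space-filling minimal surfaces follows quickly.
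\end{abstract}

\section{Introduction}

An \emph{open} Riemann surface is a non-compact one without boundary. It is \emph{parabolic} when all its negative subharmonic functions are constant. A \emph{region} is a closed connected subset which is itself a surface, possibly with boundary. A Riemann surface $M$ has \emph{finite conformal type} if it is obtained from a compact one $M^c$, possibly with boundary, by deleting finitely many (perhaps no) interior points. Minimal immersions of surfaces with boundary are always assumed to extend past the boundary.

We abbreviate finite total curvature to FTC. A complete conformal minimal immersion $X:M\to\R^3$ has \emph{weak finite total curvature} (WFTC) if it has FTC on each region of finite topology with compact boundary. Its flux is the homomorphism $p_X:H_1(M,\Z)\to\R^3$ given by $p_X(\gamma)=\im\int_\gamma 2\partial X$.

L\'opez \cite{exotic} showed that surfaces of WFTC can be very wild. An immersion $Y:N\to\R^3$ is \emph{space-filling} if its image is dense. It is \emph{universal} if every conformal minimal immersion $X:M\to\R^3$ of a compact Riemann surface with non-empty boundary is a uniform limit of maps $Y\circ h_n$, where the $h_n$ are biholomorphisms of $M$ onto regions of $N$.

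\begin{quote}
{\bf Theorem I.} \emph{Some complete parabolic minimal surface of WFTC is universal.}
\end{quote}
\begin{quote}
{\bf Theorem II.} \emph{Every genus, finite or infinite, is that of a complete parabolic minimal surface of WFTC which is space-filling and has no symmetries.}
\end{quote}

Both statements come from the main result of \cite{exotic}. Call an open Riemann surface $M^*$ an \emph{extension} of a family $\{M_j\}$ if the $M_j$ form a locally finite family of pairwise disjoint regions in $M^*$, and $M^*-\bigcup_jM_j$ has no relatively compact component.

\begin{quote}
{\bf Theorem III (Fusion).} \emph{Let $X_j:M_j\to\R^3$, $j=1,2,\dots$, be finitely or countably many complete conformal minimal immersions of FTC, where the $M_j$ are pairwise disjoint, of finite conformal type, and have non-empty boundary. Given $\epsilon>0$, there are a parabolic extension $M^*$ of $\{M_j\}$ and a complete conformal minimal immersion $Y:M^*\to\R^3$ of WFTC such that, for all $j$,
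\[
\sup_{M_j}\|Y-X_j\|\le\epsilon/j\qquad\text{and}\qquad p_Y|_{H_1(M_j,\Z)}=p_{X_j}.
\]}
\end{quote}

We prove this together with the version in which $M^*$ is given in advance (Theorem \ref{th:fusion}). That version needs a proviso when infinitely many $M_j$ are compact discs; see Remark \ref{re:proviso}.

The proof in \cite{exotic} quotes the algebraic bridge principle and the general approximation theorem of \cite{approx}, where the main work is done by means of Abel--Jacobi theory and an analytic deformation of the spinor data. Alarc\'on and L\'opez \cite{AL22} later obtained Runge and Mittag-Leffler theorems in $\R^n$ from which fusion also follows. They reduce to the non-flat case, control the divisors of all approximating functions, and correct the periods with dominating sprays. See \cite{AV,AL26} for further developments. Alarc\'on and L\'arusson \cite{ALa} found a more conceptual route to the Runge theorem when no ends are prescribed, based on algebraic Oka theory.

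The argument below uses none of these results, and it needs no sprays, implicit function theorem or Oka theory. Flat pieces require no special treatment. The point is that the periods of the square of a spinor are quadratic forms of infinite rank. One can therefore find correcting spinors which are orthogonal, for all these forms, to each other and to the spinor being corrected. The period equations then read $t_k^2=c_k$. This gives a Runge theorem for a single spinor with exact periods (Lemma \ref{lem:key}). Applying it once to each of the two spinors of a minimal surface settles the periods, the branch points and completeness together. The method is specific to $\R^3$.

Several ingredients are borrowed. The spinor representation is described in \cite{KS}, and was applied to period problems in \cite{pirola,approx}. Choosing mutually orthogonal vectors is Brauer's diagonalization \cite{brauer}; see \cite{IL} for systems of quadrics. Approximating two components in turn to avoid common zeros, and forcing poles by the maximum principle, are done in \cite[Section 2]{ALa}. Making two functions large on complementary sets is familiar from constructions of proper maps, as in \cite{AL12}. The final recursion along an exhaustion is standard. I have not found Lemma \ref{lem:key} in the literature.

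\section{Preliminaries on Riemann surfaces}

We use freely that holomorphic line bundles on open Riemann surfaces are trivial, and that on such a surface finitely many holomorphic functions without common zeros generate the unit ideal \cite{forster}. Let $C$ be a compact region with non-empty boundary. By gluing discs along annuli, one embeds a neighborhood of $C$ in a compact Riemann surface $R$ such that $R-C^\circ$ is a disjoint union of closed discs. We call $R$ a \emph{conformal compactification} of $C$, and these discs its \emph{caps}.

\subsection{Approximation with prescribed periods}

Fix a compact Riemann surface $R$ without boundary and a non-empty finite set $F\subset R$. A compact set $S\subset R-F$ is \emph{Runge} if every component of $R-S$ meets $F$. The next statement combines the theorems of Bishop \cite{bishop} and Royden \cite[Theorem 10]{royden}; see also \cite[Section 2]{FFW}.

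\begin{theorem}[Runge--Mergelyan]\label{th:runge}
If $S$ is Runge, every continuous function on $S$ that is holomorphic in $S^\circ$ is a uniform limit of meromorphic functions on $R$ with poles in $F$.
\end{theorem}

Let $L\to R$ be a holomorphic line bundle with a Hermitian norm $|\cdot|_L$. Write $\A(S)$ for the space of continuous sections over $S$ that are holomorphic in $S^\circ$, with the supremum norm $\|\cdot\|_S$. Write $\V$ for the space of meromorphic sections over $R$ with poles in $F$. Then
\begin{equation}\label{eq:dense}
\V\text{ is dense in }\A(S)\text{ whenever $S$ is Runge.}
\end{equation}
Indeed, Riemann--Roch gives finitely many $\sigma_i\in\V$ without common zeros on $R-F$. There are holomorphic sections $\tau_i$ of $L^{-1}$ over $R-F$ with $\sum\tau_i\sigma_i=1$. Write $f=\sum(\tau_if)\sigma_i$ and apply Theorem \ref{th:runge} to the functions $\tau_if$.

We call $L$ a \emph{spinor bundle} if $L^2$ is identified with the bundle of $1$-forms with poles bounded by an effective divisor $D$. The product of two sections is then a $1$-form. Along a smooth arc with parameter $t$ that avoids the support of $D$, there is a continuous frame of $L$ whose square is $dt$. In this frame sections are functions of $t$, and $\int fg=\int f(t)g(t)\,dt$.

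\begin{lemma}\label{lem:key}
Let $L$ be a spinor bundle and let $G\subset S$ be Runge sets. Suppose that $G$ is a finite embedded graph, with smooth edges $\gamma_1,\dots,\gamma_m$, which avoids the support of $D$. Let $\ell:\A(S)\to\C^r$ be linear and continuous. Then every $f\in\A(S)$ is a uniform limit on $S$ of sections $g\in\V$ with
\[
\ell(g)=\ell(f)\qquad\text{and}\qquad\int_{\gamma_i}g^2=\int_{\gamma_i}f^2,\quad i=1,\dots,m.
\]
\end{lemma}

\begin{proof}
Put $b(g,h)=\big(\int_{\gamma_i}gh\big)_i\in\C^m$ and $q(g)=b(g,g)$. We first show that
\begin{equation}\label{eq:span}
q(\W)\text{ spans }\C^m\text{ for every subspace }\W\subset\V\text{ of finite codimension.}
\end{equation}
Suppose that $\sum\lambda_iq_i$ vanishes on $\W$. It then vanishes on the closure $\overline\W$ of $\W$ in $\A(G)$, the space of all continuous sections over $G$. By \eqref{eq:dense}, $\overline\W$ has finite codimension. The sections supported in the interior of $\gamma_i$ and real in the frame above form a real vector space of infinite dimension, so one of them, $w\neq0$, lies in $\overline\W$. Hence $\lambda_i\int w(t)^2dt=0$, and $\lambda_i=0$. This proves \eqref{eq:span}.

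Now choose $w_1,\dots,w_m\in\V$ one after another, subject to
\[
\ell(w_k)=0,\qquad b(f,w_k)=0,\qquad b(w_j,w_k)=0\quad(j<k).
\]
These are finitely many linear conditions on $w_k$. By \eqref{eq:span} we can take $q(w_k)$ outside the span of $q(w_1),\dots,q(w_{k-1})$. Thus $q(w_1),\dots,q(w_m)$ is a basis of $\C^m$.

Consider the continuous linear map $\Lambda(h)=(\ell(h),b(h,w_1),\dots,b(h,w_m))$ on $\A(S)$. Its image has finite dimension, so by \eqref{eq:dense} it equals $\Lambda(\V)$, and $\Lambda$ has a linear right inverse $\Lambda'$ with values in $\V$. Take $f_n\in\V$ converging to $f$. After adding $\Lambda'\Lambda(f-f_n)$ to $f_n$, we may assume that $\Lambda(f_n)=\Lambda(f)$. Then $\ell(f_n)=\ell(f)$ and $b(f_n,w_k)=0$, whence
\[
q\Big(f_n+\sum_kt_kw_k\Big)=q(f_n)+\sum_kt_k^2\,q(w_k)\qquad\text{for all }t\in\C^m.
\]
Write $q(f)-q(f_n)=\sum_kc_{n,k}\,q(w_k)$. The coefficients $c_{n,k}$ tend to $0$, so the sections $g_n=f_n+\sum_k\sqrt{c_{n,k}}\,w_k$ have the required properties.
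\end{proof}

\subsection{Parabolic extensions}

A \emph{puncture} of an open Riemann surface is an end with a neighborhood biholomorphic to $\{0<|z|\le1\}$. Every annular end of a parabolic surface is a puncture. A family of regions \emph{accumulates} at a puncture if each neighborhood of the puncture meets infinitely many of them.

\begin{lemma}\label{lem:chain}
Every finite or countable family $\{M_j\}$ of Riemann surfaces of finite conformal type with non-empty boundary has a parabolic extension in which it accumulates at no puncture.
\end{lemma}

\begin{proof}
Let $R_j$ be a conformal compactification of $M_j^c$. Choose disjoint coordinate discs $\{|z_j|\le2\}$ and $\{|w_j|\le2\}$ in $R_j-M_j^c$. For each pair of consecutive indices, delete $\{|z_j|\le1\}$ and $\{|w_{j+1}|\le1\}$, and glue the remaining annuli by $z_jw_{j+1}=2$. Call the resulting chain $\Sigma$.

A finite chain is compact. On an infinite one, take the function that equals $1$ before the first neck, drops by $1/n$ linearly in $\log|z_j|$ across each of the first $n$ necks, and is locally constant elsewhere. It has compact support and Dirichlet integral $2\pi/(n\log2)\to0$. Hence $\Sigma$ is parabolic \cite{AS}.

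Remove from $\Sigma$ the ends of all the $M_j$, and one point of each cap, chosen outside the coordinate discs. The resulting surface $M^*$ is an extension of $\{M_j\}$. It is parabolic, since negative subharmonic functions extend across isolated points. The end of an infinite chain is a limit of removed points, so the removed points are the only punctures of $M^*$. The family accumulates at none of them.
\end{proof}

\section{Approximation of minimal surfaces of FTC}

For a conformal minimal immersion $X$, put $\phi_X=2\partial X$ and let $ds_X$ be the induced length element. The form $\phi_X$ is holomorphic, and locally it takes values in $Q=\{z\in\C^3-\{0\}:\sum z_i^2=0\}$. Conversely, any such form without real periods defines a conformal minimal immersion $\re\int\phi$. If $M$ has finite conformal type, then $X:M\to\R^3$ is complete and of FTC exactly when $\phi_X$ is meromorphic on $M^c$ with a pole at each point of $M^c-M$ \cite{CO,osserman}. The map
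\[
\Phi(u,v)=\big(u^2-v^2,\ i(u^2+v^2),\ 2uv\big)
\]
is a two-sheeted covering $\C^2-\{0\}\to Q$ with deck transformation $-\mathrm{Id}$. If $\phi_X=\Phi(u,v)$ for sections $u,v$ of a spinor bundle, then $ds_X=|u^2|+|v^2|$.

\begin{theorem}\label{th:finite}
Let $R$ be a compact Riemann surface without boundary and $E\subset R$ a finite set. Let $K\ne R$ be a non-empty finite union of disjoint smooth compact regions, such that $\partial K\cap E=\emptyset$ and every component of $R-K$ meets $E$. Let $\Delta\subset R-K$ be a union of disjoint closed discs, one centered at each point of $F=E-K$.

Given a complete conformal minimal immersion $X:K-E\to\R^3$ of FTC and $0<\epsilon<1$, there is a complete conformal minimal immersion $Y:R-E\to\R^3$ of FTC such that:
\begin{enumerate}[\rm(a)]
\item $\|Y-X\|\le\epsilon$ on $K-E$, and $p_Y=p_X$ on $H_1(K-E,\Z)$;
\item $ds_Y\ge(1-\epsilon)\,ds_X$ on $K-E$;
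\item every path in $R-E$ from $K$ to $\Delta$ has $ds_Y$-length at least $1/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarge the discs of $\Delta$ slightly to get $\Delta'$. Cut $R-K$ along finitely many disjoint smooth arcs, which avoid $\Delta'$ and end on $\partial K$, into open discs containing one point of $F$ each. Let $S$ be the union of $K$ and the arcs. Let $G$ be the union of the arcs and a finite graph in $K-E$ which contains their endpoints and is a deformation retract of $K$. We regard each arc as a single edge, so all vertices of $G$ lie in $K-E$. Both $S$ and $G$ are deformation retracts of $R-F$. Hence they are connected and Runge.

\medskip\noindent\emph{Step 1: spinors on $K$.}
Let $D_0$ be the polar divisor of $\phi_X$ on $K$. Take a meromorphic $1$-form $\theta$ on the open surface $R-F$ with divisor $-D_0$. Then $\phi_X/\theta$ maps $K$ into $Q$. Its local lifts through $\Phi$ differ by signs, so they form a pair $(u,v)$ of holomorphic sections, without common zeros, of a flat line bundle over $K$ with transition functions $\pm1$. This bundle extends over the arcs, and hence to a flat bundle $L$ of the same kind over $R-F$. Define the product of sections $f,g$ of $L$ to be the $1$-form $fg\theta$. Then $\phi_X=\Phi(u,v)$ on $K$.

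On a punctured disc about $p\in F$, a holomorphic frame of $L$ has square $h(z)\,dz$ with $h$ free of zeros. One of $h$ and $zh$ has a holomorphic square root. Dividing by it gives a frame with square $dz$ or $dz/z$, which we use to extend $L$ across $p$. Thus $L$ is a spinor bundle on $R$, and its divisor $D$ is supported in $E$ and equals $D_0$ on $K$.

\medskip\noindent\emph{Step 2: spinors on the arcs.}
We extend $u,v$ continuously to $S$, without common zeros, so that
\begin{equation}\label{eq:edges}
\re\int_\gamma\Phi(u,v)=X(\gamma(1))-X(\gamma(0))\qquad\text{for every edge $\gamma$ of $G$.}
\end{equation}
This already holds for the edges in $K$. On an arc, it suffices to show that $\int u^2$, $\int uv$ and $\int v^2$ can be given arbitrary values.

Work in the frame with square $dt$. First extend $u$ and $v$ with no zeros on $(0,1)$ and equal to $1$ on $[\frac13,\frac23]$. Take non-zero real continuous functions $\beta_1,\beta_2,\beta_3$ with disjoint supports in $[\frac13,\frac23]$, such that $\int\beta_2\ne0=\int\beta_3$. Replace $(u,v)$ by
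\[
(u+t_1\beta_1,\ v+t_2\beta_2+t_3\beta_3).
\]
A quadratic equation for $t_1$ adjusts $\int u^2$. A linear equation for $t_2$ then adjusts $\int uv$, and a quadratic equation for $t_3$ adjusts $\int v^2$. No common zero appears, because the supports are disjoint.

\medskip\noindent\emph{Step 3: two applications of Lemma \ref{lem:key}.}
Let $e$ be a holomorphic frame of $L$ over the complement of a point of $K^\circ$, and choose the norm so that $|e|_L=1$ outside $K^\circ$. Cut each annulus of $\Delta'-\Delta^\circ$ into two closed discs. Let $A_1$ be the union of the first halves and $A_2$ that of the second halves. Fix $T>\|u\|_S+2$ so large that every path crossing one of these annuli has length at least $1/\epsilon$ for $(T-1)^2|e^2|$. Let $0<\delta<1$.

The set $S\cup A_1$ is Runge. Extend $u$ by $Te$ on $A_1$. Lemma \ref{lem:key} gives $U\in\V$, within $\delta$ of $u$ on $S\cup A_1$, such that $U-u$ vanishes on the divisor $D_0$ and, for all edges $\gamma$ of $G$,
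\[
\int_\gamma U^2=\int_\gamma u^2,\qquad\int_\gamma Uv=\int_\gamma uv.
\]
Here $\ell$ consists of finitely many Taylor coefficients at $E\cap K$ and the functionals $f\mapsto\int_\gamma fv$. On $A_1$ we have $|U|_L\ge T-1>\|U\|_S$. The maximum principle for $U/e$ in each component of $R-S$ shows that $U$ has a pole at every point of $F$.

The set $Z$ of zeros of $U$ outside $S\cup A_2$ is finite, and $S\cup A_2\cup Z$ is Runge. Extend $v$ by $Te$ on $A_2\cup Z$. Lemma \ref{lem:key} gives $V\in\V$, within $\delta$ of $v$ on $S\cup A_2\cup Z$, such that $V-v$ vanishes on $D_0$ and, for all edges $\gamma$,
\[
\int_\gamma V^2=\int_\gamma v^2,\qquad\int_\gamma UV=\int_\gamma Uv.
\]
Consequently the meromorphic form $\psi=\Phi(U,V)$ satisfies
\begin{equation}\label{eq:same}
\int_\gamma\psi=\int_\gamma\Phi(u,v)\qquad\text{for every edge $\gamma$ of $G$.}
\end{equation}

\medskip\noindent\emph{Step 4: the immersion.}
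For small $\delta$ we have
\begin{equation}\label{eq:metric}
|U|_L^2+|V|_L^2\ge(1-\epsilon)\big(|u|_L^2+|v|_L^2\big)>0\qquad\text{on }S.
\end{equation}
Outside $S$, every zero of $U$ lies in $A_2\cup Z$, where $V\ne0$. So $\psi$ is holomorphic and has no zeros on $R-E$. It has a pole at each point of $F$, because $U^2$ does.

Since $U-u$ and $V-v$ vanish on $D_0$, the form $\psi-\phi_X$ is holomorphic on $K$. In particular $\psi$ has poles on $E\cap K$. As $\delta\to0$, this difference tends to $0$ uniformly on $K$; near $E\cap K$ use the maximum principle. It is exact on $K$ by \eqref{eq:same}.

The group $H_1(R-E,\Z)$ is generated by the cycles of $G$ and small circles about the points of $E\cap K$. The form $\re\psi$ has no periods on the former by \eqref{eq:edges} and \eqref{eq:same}. It has none on the latter because $\re\phi_X$ has none. Hence $\re\psi$ has a primitive $Y$ on $R-E$, which is a complete conformal minimal immersion of FTC. By \eqref{eq:edges} and \eqref{eq:same}, we can normalize $Y$ to agree with $X$ at all vertices of $G$.

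Every component of $K$ contains a vertex, so (a) holds for small $\delta$. Item (b) follows from \eqref{eq:metric}. Finally, $ds_Y=|U^2|+|V^2|\ge(T-1)^2|e^2|$ on $A_1\cup A_2=\Delta'-\Delta^\circ$, which gives (c).
\end{proof}

\section{Fusion of minimal surfaces of FTC}

Theorem III follows from Lemma \ref{lem:chain} and the next result, with $\epsilon_j=\epsilon/j$.

\begin{theorem}[Fusion]\label{th:fusion}
Let $M^*$ be an extension of a family $\{M_j\}$ of Riemann surfaces of finite conformal type with non-empty boundary. Let $X_j:M_j\to\R^3$ be complete conformal minimal immersions of FTC, and let $\epsilon_j>0$. Then there is a complete conformal minimal immersion $Y:M^*\to\R^3$ with
\[
\sup_{M_j}\|Y-X_j\|\le\epsilon_j\qquad\text{and}\qquad p_Y|_{H_1(M_j,\Z)}=p_{X_j}\qquad\text{for all }j,
\]
such that $\phi_Y$ is meromorphic at every puncture where the family does not accumulate. If $M^*$ is parabolic and the family accumulates at no puncture, then $Y$ has WFTC.
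\end{theorem}

\begin{proof}
Fill in the punctures at which the family does not accumulate. This gives a Riemann surface $\Sigma$ and a closed discrete set $E$ with $M^*=\Sigma-E$. The closures $K_j=M_j^c$ form a locally finite family of disjoint compact regions in $\Sigma$. After adding thin collars, we may assume that they are smooth. Call a closed subset of $\Sigma$ \emph{full} if every relatively compact component of its complement meets $E$. By hypothesis, $K=\bigcup K_j$ is full. If $\Sigma$ is compact, Theorem \ref{th:finite} finishes the proof, so assume that $\Sigma$ is open.

\begin{claim}
There is an exhaustion $K_1\subset C_1\Subset C_2\Subset\cdots$ of $\Sigma$ by smooth compact regions such that $\partial C_n\cap(K\cup E)=\emptyset$ and $C_n\cup K$ is full.
\end{claim}

Indeed, start with an arbitrarily large compact region. Add the finitely many $K_j$ that it meets, and thicken the result slightly to a smooth region $C$ with $\partial C\cap(K\cup E)=\emptyset$. Consider the relatively compact components of $\Sigma-(C\cup K)$ that miss $E$. As $K$ is full, each of them borders on a curve of $\partial C$, so there are finitely many. Add to $C$ their closures, the finitely many $K_j$ adjacent to them, and finally a thin collar. The new region has the two stated properties, which proves the claim.

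Put $C_0=\emptyset$ and $H_n=C_{n-1}\cup(K\cap C_n)$. Choose $0<\delta_n\le2^{-n-1}$ with $\delta_n\le2^{-n}\epsilon_j$ whenever $K_j\subset C_n$. We construct complete conformal minimal immersions $Y_n:C_n-E\to\R^3$ of FTC recursively.

Let $R_n$ be a conformal compactification of $C_n$, and let $E_n$ consist of $E\cap C_n$ and the centers of the caps. A component of $R_n-H_n$ either contains a cap or is a relatively compact component of $\Sigma-(C_{n-1}\cup K)$. In both cases it meets $E_n$. Apply Theorem \ref{th:finite} to $R_n$, $E_n$, $H_n$ and $\delta_n$, with the caps among the discs of $\Delta$. The immersion to be approximated is $Y_{n-1}$ on $C_{n-1}-E$, and $X_j$ on $K_j-E$ for each $K_j\subset C_n-C_{n-1}$. Let $Y_n$ be the restriction of the result to $C_n-E$.

By (a), the $Y_n$ converge uniformly on each $C_k-E$ to a harmonic map $Y$, and their derivatives converge locally uniformly. The limit has the required fluxes, and $\|Y-X_j\|\le\sum_n2^{-n}\epsilon_j\le\epsilon_j$ on $M_j$. By (b),
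\begin{equation}\label{eq:half}
ds_Y\ge\tfrac12\,ds_{Y_n}\qquad\text{on }C_n-E,
\end{equation}
so $Y$ is a conformal minimal immersion. The bounded harmonic map $Y-Y_n$ extends across $E\cap C_n$. Hence $\phi_Y$ is meromorphic on $\Sigma$.

A divergent path in $M^*$ that stays in some $C_n$ tends to a point of $E$, and it has infinite length by \eqref{eq:half}. Any other divergent path runs from $C_{n-1}$ to $\partial C_n$ for all large $n$. By (c) and \eqref{eq:half}, its length is at least $2^n$ for all such $n$. Thus $Y$ is complete.

Under the last hypothesis of the theorem, every annular end of $M^*$ corresponds to a point of $E$. A region of finite topology with compact boundary then has compact closure in $\Sigma$. Since $\phi_Y$ is meromorphic there, $Y$ has FTC on that region.
\end{proof}

\begin{remark}\label{re:proviso}
The parabolic completions of \cite{exotic} are extensions in our sense. Theorem 4.1 of the 2010 preprint asserts WFTC on any such completion, with no condition on accumulation.

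That condition is automatic unless infinitely many $M_j$ are compact discs. To see this, suppose the family accumulates at a puncture. Then infinitely many $M_j$ are compact subsets of a punctured disc about it. Since the complement of the family has no relatively compact component, those that are not discs are annuli around the puncture, and there is at most one such annulus.

In the remaining case the condition cannot be dropped. Take $M^*=\C$, $M_j=\{|z-3j|\le1\}$ and $X_j(z)=(z-3j,0)\in\C\times\R$. An immersion $Y:\C\to\R^3$ of WFTC has FTC, so it is polynomial. If $\|Y(3j)\|\le\epsilon/j$ for all $j$, then $Y$ vanishes on the real axis, which is impossible.
\end{remark}

We now deduce Theorem II. As in the argument of \cite{exotic}, a \emph{symmetry} of $Y$ is a rigid motion $\sigma\neq\mathrm{Id}$ with $\sigma\circ Y=Y\circ\sigma_0$ for some intrinsic isometry $\sigma_0$.

\begin{corollary}
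For each $\nu\in\{0,1,\dots,\infty\}$ there is a space-filling complete parabolic minimal surface of WFTC with genus $\nu$ and no symmetries.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a parabolic surface of genus $\nu$ with one end. One may take a once-punctured compact surface, or a chain of tori as in Lemma \ref{lem:chain}. Choose a locally finite sequence of disjoint coordinate discs $K_j=\{|z|\le1\}$ with centers $p_j$. The surface $M^*=\Sigma-\{p_j:j\in\N\}$ is a parabolic extension of the regions $M_j=K_j-\{p_j\}$, and its punctures are exactly the $p_j$.

Let $(a_j,\Pi_j)$ be a dense sequence in the space of pairs formed by a point of $\R^3$ and an affine plane through it. Identify $\Pi_j$ isometrically with $\C$, with origin $a_j$, and let $X_j:M_j\to\Pi_j$ be the map $z\mapsto z^{-j}-1$. Apply Theorem \ref{th:fusion} with $\epsilon_j=1/j$. The resulting $Y$ comes within $1/j$ of $a_j$, so it is space-filling.

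The difference $Y-X_j$ extends harmonically to $p_j$. Hence $\phi_Y$ has a pole of order $j+1$ there, and this end is asymptotic to a translate $\Pi_j'$ of $\Pi_j$ at distance at most $1/j$. An intrinsic isometry permutes the punctures and preserves the pole orders, so it fixes every $p_j$. A symmetry would therefore preserve every $\Pi'_j$. These planes are dense in the space of all planes, so only the identity preserves them all.
\end{proof}

\subsection{Universal minimal surfaces}

For Theorem I we need one more classical fact: every open Riemann surface admits a holomorphic immersion into $\C$ \cite{GN}.

\begin{theorem}
There is a complete parabolic universal minimal surface of WFTC.
\end{theorem}

\begin{proof}
Let $X:M\to\R^3$ be a conformal minimal immersion of a compact Riemann surface with non-empty boundary. Extend it to an open Riemann surface $N$, and take a holomorphic immersion $z:N\to\C$. Cover $M$ by finitely many open sets $O_i$, each meeting $M$, which $z$ maps biholomorphically onto discs $D_i$ with rational centers and radii. If $O_i$ meets $O_k$, the two inverse branches of $z$ agree on the connected set $D_i\cap D_k$. So $O=\bigcup O_i$ is determined up to biholomorphism by the discs $D_i$ and the list of pairs that meet. As $X$ and $M$ vary, only countably many surfaces $O$ arise.

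Fix an exhaustion of each of them by compact regions $W$. For each $W$, choose a countable set of conformal minimal immersions $W\to\R^3$ that is uniformly dense among all such immersions. This is possible because $C^0(W,\R^3)$ is separable. List all the chosen immersions, each one infinitely often, as a sequence $X_j:M_j\to\R^3$ on disjoint copies of their domains. Let $Y$ be given by Theorem III with $\epsilon=1$.

For $X$ and $M$ as above, $M$ lies in some $W$ on which $X$ is defined. There are indices $j_n\to\infty$ such that $M_{j_n}$ is a copy of $W$ and $X_{j_n}\to X$ uniformly on $W$. The inclusions $h_n:M\to M_{j_n}\subset M^*$ then satisfy $Y\circ h_n\to X$ uniformly on $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L.~V. Ahlfors and L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

\bibitem{ALa} A. Alarc\'on and F. L\'arusson, \emph{Regular immersions directed by algebraically elliptic cones}, J. Reine Angew. Math. (2025); arXiv:2312.02795.

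\bibitem{AL12} A. Alarc\'on and F.~J. L\'opez, \emph{Minimal surfaces in $\R^3$ properly projecting into $\R^2$}, J. Differential Geom. 90 (2012), 351--381.

\bibitem{AL22} A. Alarc\'on and F.~J. L\'opez, \emph{Algebraic approximation and the Mittag-Leffler theorem for minimal surfaces}, Anal. PDE 15 (2022), 859--890.

\bibitem{AL26} A. Alarc\'on and F.~J. L\'opez, \emph{Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation}, arXiv:2610.08163.

\bibitem{AV} A. Alarc\'on and T. Vrhovnik, \emph{The Mittag-Leffler theorem for proper minimal surfaces and directed meromorphic curves}, arXiv:2411.16268.

\bibitem{bishop} E. Bishop, \emph{Subalgebras of functions on a Riemann surface}, Pacific J. Math. 8 (1958), 29--50.

\bibitem{brauer} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945), 749--755.

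\bibitem{CO} S.-S. Chern and R. Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. 19 (1967), 15--34.

\bibitem{FFW} J.~E. Forn{\ae}ss, F. Forstneri\v c and E.~F. Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, arXiv:1802.03924.

\bibitem{forster} O. Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{GN} R.~C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem{IL} B.-H. Im and M. Larsen, \emph{Weak approximation for linear systems of quadrics}, arXiv:math/0306265.

\bibitem{KS} R. Kusner and N. Schmitt, \emph{The spinor representation of surfaces in space}, arXiv:dg-ga/9610005.

\bibitem{exotic} F.~J. L\'opez, \emph{Exotic minimal surfaces}, arXiv:1004.2656 (2010); J. Geom. Anal. 24 (2014).

\bibitem{approx} F.~J. L\'opez, \emph{Uniform approximation by complete minimal surfaces of finite total curvature in $\R^3$}, Trans. Amer. Math. Soc. 366 (2014), 6201--6227.

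\bibitem{osserman} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem{pirola} G.~P. Pirola, \emph{Algebraic curves and non-rigid minimal surfaces in the Euclidean space}, Pacific J. Math. 183 (1998), 333--357.

\bibitem{royden} H.~L. Royden, \emph{Function theory on compact Riemann surfaces}, J. Analyse Math. 18 (1967), 295--327.

\end{thebibliography}

\end{document}
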